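\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\def\e{\varepsilon}
\def\f{\phi}
\def\la{\lambda}
\def\teps{\sim_\e}
\def\es{\emptyset}
\def\sm{\setminus}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{A short analysis of the Moran process on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze and Pegden showed that, down to the connectivity threshold of $G_{n,p}$, the fixation probability of a single mutant in the Birth-Death or Death-Birth Moran process is asymptotically determined by the degrees at and next to its starting vertex $v_0$. We give a short proof of their theorems which also provides closed formulas. For a mutant of fitness $s>1$, the fixation probability is asymptotic to $(s-1)/(s-1+\sum_{y\in N(v_0)}1/d(y))$ for Birth-Death and to $(s-1)d(v_0)/(np+(s-1)d(v_0))$ for Death-Birth, uniformly in $v_0$. For each process, the upper and lower bounds for all starting vertices come from the drift of one product of vertex weights.
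\end{abstract}

\section{Introduction}
In the \emph{Moran process} \cite{Moran}, a population of fixed size consists of mutants, of fitness $s>0$, and non-mutants, of fitness 1. In each step a parent is drawn with probability proportional to fitness, and a copy of it takes the place of a uniformly random individual. One type eventually takes over, and the \emph{fixation probability} is the probability that this is the mutant type. For a single mutant with $s>1$ it tends to $(s-1)/s$ as the population grows.

Lieberman, Hauert and Nowak \cite{LHN} placed the individuals on the vertices of a connected graph. There are two standard update rules. In the \emph{Birth-Death} process, a vertex drawn with probability proportional to fitness passes its type to a uniformly random neighbor. In the \emph{Death-Birth} process, a uniformly random vertex copies the type of a neighbor drawn with probability proportional to fitness. The isothermal theorem of \cite{LHN} says that Birth-Death has the classical fixation probability if all vertices have the same \emph{temperature}
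\[
T(v)=\sum_{y\in N(v)}\frac1{d(y)}.
\]
Here $N(v)$ is the neighborhood of $v$ and $d(v)$ is its degree.

Adlam and Nowak \cite{AN} proved that the classical value persists asymptotically on dense random graphs, which are nearly isothermal. Brewster, Huang, Mitzenmacher and Nowak \cite{BHMN} use near-regularity to give polynomial bounds for mixtures of the two rules on $G_{n,p}$ when $np\gg\log n$. When degrees vary, the starting vertex matters, as shown by the approximations and simulations of Antal, Redner and Sood \cite{ARS} and of Mohamadichamgavi and Miekisz \cite{MM}. Frieze and Pegden \cite{FP} treated $G_{n,p}$ down to the connectivity threshold, where degrees range from 1 to order $\log n$. They follow the number of mutants as a random walk through three ranges of size, using fourteen properties of the random graph and five cases for the starting vertex in each process. In several cases their answer is given by a recurrence.

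We give a simpler proof of the two theorems of \cite{FP}. Throughout, $s$ is fixed and $np-\log n\to\infty$. We write w.h.p.\ for ``with probability $1-o(1)$'' and, following \cite{FP}, put
\[
\e=\frac1{\log\log\log n},\qquad S_0=\set{v:d(v)\le \frac{np}{10}},\qquad S_1=\set{v:|d(v)-np|>\e np}.
\]
The notation $A\teps B$ means $A=(1+O(\e))B$, with a constant that depends only on $s$.

\begin{theorem}\label{th1}
Let $\f$ be the fixation probability of the Birth-Death process on $G_{n,p}$, started with one mutant of fitness $s>1$ at $v_0$. W.h.p., for every vertex $v_0$,
\begin{equation}\label{BD}
\f\teps\frac{s-1}{s-1+T(v_0)},
\end{equation}
and the following hold.
\begin{enumerate}[(a)]
\item $\f=1-O(\e+d(v_0)/np)$. Thus $\f=1-o(1)$ when $d(v_0)=o(np)$.
\item If $v_0\notin S_1$ has no neighbor in $S_0$, then $\f\teps(s-1)/s$. All but $o(n)$ vertices are of this kind.
\item If $v_0\in S_1$, then $\f\teps (s-1)/(s-1+d(v_0)/np)$.
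\item If $v_0\notin S_1$ has exactly one neighbor $y_0$ in $S_0$, then $\f\teps(s-1)/(s+1/d(y_0))$.
\end{enumerate}
If instead $s\le1$, then w.h.p.\ $\f\le 5(\log n)^2/n$ for every $v_0$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\f$ be the fixation probability of the Death-Birth process on $G_{n,p}$, started with one mutant of fitness $s>1$ at $v_0$. W.h.p., for every vertex $v_0$,
\begin{equation}\label{DB}
\f\teps\frac{(s-1)d(v_0)}{np+(s-1)d(v_0)}.
\end{equation}
In particular $\f\teps(s-1)/s$ for every $v_0\notin S_1$. If instead $s\le1$, then w.h.p.\ $\f\le 5(\log n)^2/n$ for every $v_0$.
\end{theorem}

\begin{Remark}
Parts (a)--(d) of Theorem \ref{th1} are those of \cite[Theorem 1]{FP}, with the values made explicit. Formula \eqref{DB} contains all three parts of \cite[Theorem 2]{FP}. It also shows that the dependence on a neighbor in $S_0$, which is allowed for there, does not occur in the limit.
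\end{Remark}

As in \cite{FP}, we consider small and large mutant sets $X$ separately. For small sets we follow a product $F(X)=\prod_{v\in X}q_v$ in place of $|X|$. The weight $q_v$ is a guess at the extinction probability from $v$. It depends on a parameter $\la$, and $F$ is a supermartingale for $\la$ just below $s-1$ and a submartingale for $\la$ just above. For large sets we use bounds that hold in every connected graph, so we need no information about large cuts of $G_{n,p}$.

Several ingredients have earlier sources. Monk, Green and Paulin \cite{MGP} used exact product martingales on symmetric graphs. Our large-set bound for Birth-Death, Lemma \ref{BDlarge}, is a variant of a lemma of Giakkoupis \cite[Lemma 6]{Gia}. Goldberg, Lapinskas and Richerby \cite{GLR} gave a supermartingale proof of that lemma, and also used potentials that give reduced weight to vertices of low degree. The potentials $\sum_{v\in X}1/d(v)$ and $\sum_{v\in X}d(v)$ are standard, see \cite{ARS,DGMRSS,DKPT,Mac}. We have not seen the large-set bound for Death-Birth, Lemma \ref{DBlarge}, elsewhere. Apart from textbook facts, everything that we use is proved below.

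\section{Notation}
For $A\subseteq[n]$, let $\bar A=[n]\sm A$, $d_A(v)=|N(v)\cap A|$ and $d(A)=\sum_{v\in A}d(v)$. The number of edges inside $A$ is $e(A)$, and $\partial A$ is the set of adjacent pairs $(u,v)$ with $u\in A$, $v\notin A$. The minimum and maximum degrees are $\delta$ and $\Delta$. Put
\[
D=np,\qquad K=\lceil 8\e^{-2}\rceil,\qquad m=\log^3n,\qquad S_*=\set{v:d(v)\le D^{3/4}}.
\]
We take $n$ large, so that $S_*\subseteq S_0\subseteq S_1$. Since $D\ge\log n$, both $K$ and $1/\e$ are $D^{o(1)}$. Implied constants depend only on $s$.

When $s>1$, the parameter $\la$ lies in $[(s-1)/2,2(s-1)]$, and we write
\begin{equation}\label{kappa}
\kappa=\la-\frac{s\la}{1+\la}=\frac{\la}{1+\la}\,(\la-(s-1)),\qquad \la_\pm=s-1\pm C\e .
\end{equation}
If $C=C(s)$ is large enough, then a given expression $\kappa+O(\e)$ is negative at $\la_-$ and positive at $\la_+$.

\paragraph{Chernoff Bounds} A binomial random variable $B$ with mean at most $\mu$ satisfies, for $0\le\theta\le1$,
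\begin{equation}\label{chern}
\Pr(|B-\E B|\ge\theta\,\E B)\le2e^{-\theta^2\E B/3},\qquad \Pr(B\ge5\mu)\le(e/5)^{5\mu}.
\end{equation}
See for example \cite{FK}.

\paragraph{Drift} Let $\f(X)$ be the fixation probability from the mutant set $X$, and let $X^v$ be obtained from $X$ by changing the type of $v$. We write the probability of the step $X\to X^v$ as $r_v/w$, where $w=n+(s-1)|X|$ for Birth-Death and $w=n$ for Death-Birth. The \emph{drift} of a function $F$ is
\[
\cL F(X)=\sum_v r_v\,(F(X^v)-F(X)).
\]
It has the sign of the expected change of $F$ in one step. We use optional stopping in the following form.

\begin{lemma}\label{stop}
Consider either process on a connected graph. Let $\cW$ be a family of nonempty sets with $[n]\in\cW$, and call the other nonempty sets \emph{interior}. Let $0\le F\le1$ with $F(\es)=1$, and let $0\le\eta<1$.
\begin{enumerate}[(a)]
\item If $\cL F\le0$ on interior sets and $\f\ge1-\eta$ on $\cW$, then $\f\ge(1-\eta)(1-F)$ everywhere.
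\item If $\cL F\ge0$ on interior sets and $F\le\eta$ on $\cW$, then $\f\le(1-F)/(1-\eta)$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from $X$. The process is absorbed almost surely, so there is a first state $Y$ that is not interior. Let $\pi=\Pr(Y\in\cW)=1-\Pr(Y=\es)$. In (a), optional stopping gives $1-F(X)\le\E(1-F(Y))\le\pi$, while $\f(X)\ge(1-\eta)\pi$. In (b), it gives $1-F(X)\ge\E(1-F(Y))\ge(1-\eta)\pi$, while $\f(X)\le\pi$.
\end{proof}
When $\cW$ and $\eta$ are not specified, we take $\cW=\set{[n]}$ and $\eta=0$.

\section{Random Graph Properties}
The following facts are of the same kind as those in \cite[Lemma 3]{FP}.
\begin{lemma}\label{graph}
W.h.p.\ $G_{n,p}$ has these properties.
\begin{enumerate}[(a)]
\item It is connected, $\Delta\le5D$ and $\Delta/\delta\le5\log^2n$.\label{deg}
\item $|S_1|\le n/D^2$.\label{few}
\item Every ball of radius 2 contains at most $K$ vertices of $S_1$.\label{ball}
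\item No edge has one end in $S_*$ and the other in $S_1$.\label{sep}
\item $e(A)\le D^{1/4}|A|$ whenever $|A|\le m$.\label{sparse}
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from connectivity these are first moment calculations, given in Appendix \ref{app}.
\end{proof}
From now on $G$ is a fixed graph with these properties, except in Lemmas \ref{BDlarge} and \ref{DBlarge}, which hold for any connected graph with at least two vertices. We assume $s>1$ unless we say otherwise.

\section{Birth-Death}
A pair $(u,v)\in\partial X$ contributes $s/d(u)$ to $r_v$ and $1/d(v)$ to $r_u$. So for a product $F(X)=\prod_{v\in X}q_v$ with $0<q_v\le1$,
\begin{equation}\label{rho}
\frac{\cL F(X)}{F(X)}=\sum_{(u,v)\in\partial X}\rho(u,v),\qquad\text{where}\quad \rho(u,v)=\frac{q_u^{-1}-1}{d(v)}-\frac{s(1-q_v)}{d(u)}.
\end{equation}

\subsection{Large $X$}
\begin{lemma}\label{BDlarge}
On any connected graph, $1-\f(X)\le(1+(s-1)\delta/\Delta)^{-|X|}$.
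\end{lemma}
\begin{proof}
Take $q_v=d(v)/(d(v)+c)$ with $c=(s-1)\delta$. Since $d(v)+c\le sd(v)$,
\[
\rho(u,v)=\frac c{d(u)}\brac{\frac1{d(v)}-\frac s{d(v)+c}}\le0.
\]
Lemma \ref{stop}(a) gives $1-\f(X)\le F(X)\le(1+c/\Delta)^{-|X|}$.
\end{proof}

\subsection{Small $X$}
We first estimate the temperatures. The second estimate says that they are close to 1 on average over a neighborhood.
\begin{lemma}\label{temp}
For every vertex $v$,
\begin{equation}\label{T1}
T(v)=\frac{d(v)}D+\sum_{y\in N(v)\cap S_*}\frac1{d(y)}+O(\e)=O(K).
\end{equation}
For every $u\notin S_*$,
\begin{equation}\label{T2}
\sum_{v\in N(u)}|T(v)-1|=O(\e d(u)).
\end{equation}
\end{lemma}
\begin{proof}
Let $b_y=1/d(y)-1/D$. Since $b_y=O(\e/D)$ for $y\notin S_1$ and $\Delta\le5D$,
\[
T(v)=\frac{d(v)}D+\sum_{y\in N(v)\cap S_1}b_y+O(\e).
\]
The sum has at most $K$ terms, by Lemma \ref{graph}(\ref{ball}). A term with $y\notin S_*$ is $O(D^{-3/4})$, and \eqref{T1} follows.

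Now let $v$ range over $N(u)$. The quantities $|d(v)/D-1|$ add up to at most $\e d(u)+4K$. By Lemma \ref{graph}(\ref{ball}), at most $K$ different $y$ appear in the sums. Each appears at most $d(y)$ times, and $d(y)|b_y|=|1-d(y)/D|\le4$. So the left side of \eqref{T2} is $O(\e d(u)+K)$, and $K\le\e D^{3/4}\le\e d(u)$.
\end{proof}

To motivate the weights, think of a lone mutant at $v$ as dying at rate $T(v)$ and founding successful lines of descent at rate $\la$. This suggests
\[
F(X)=\prod_{v\in X}q_v,\qquad q_v=\frac{T(v)}{T(v)+\la}\quad(v\notin S_*),\qquad q_v=\e\quad(v\in S_*).
\]

\begin{lemma}\label{BDsmall}
If $|X|\le m$, then
\[
\frac{\cL F(X)}{F(X)}\le(\kappa+O(\e))\,|X\sm S_*|.
\]
If also $X\cap S_*=\es$, then $\cL F(X)/F(X)=(\kappa+O(\e))|X|$.
\end{lemma}
\begin{proof}
Let $u\in S_*$ and $v\in N(u)$. Then $v\notin S_1$ by Lemma \ref{graph}(\ref{sep}), and $1-q_v=\Omega(1/K)$ by \eqref{T1}. Hence
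\[
\rho(u,v)\le\frac2{\e D}-\Omega\brac{\frac1{KD^{3/4}}}<0.
\]
Put $A=X\sm S_*$. Dropping these terms from \eqref{rho} gives
\begin{equation}\label{split}
\frac{\cL F(X)}{F(X)}\le\sum_{u\in A}\sum_{v\in N(u)}\rho(u,v)-\sum_{u\in A}\sum_{v\in N(u)\cap X}\rho(u,v),
\end{equation}
with equality if $A=X$.

Fix $u\in A$. For all but at most $K$ neighbors $v$ we have $v\notin S_*$, and so $1-q_v=\la/(1+\la)+O(|T(v)-1|)$. As $q_u^{-1}-1=\la/T(u)$, estimate \eqref{T2} gives
\[
\sum_{v\in N(u)}\rho(u,v)=\la-\frac s{d(u)}\sum_{v\in N(u)}(1-q_v)=\kappa+O(\e).
\]

The second double sum in \eqref{split} has at most $2e(A)+K|A|\le3D^{1/4}|A|$ terms, by Lemma \ref{graph}(\ref{ball}),(\ref{sparse}). Each is at least $-sD^{-3/4}$. So this sum is at least $-\e|A|$, which proves the first claim. If $A=X$, then $u,v\notin S_*$ in every term, and $T(u)\ge d(u)/(5D)$ gives
\[
\rho(u,v)\le\frac{\la}{T(u)d(v)}\le\frac{5\la D}{d(u)d(v)}\le5\la D^{-1/2}.
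\]
The sum is then also at most $\e|A|$, which proves the second claim.
\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th1}}
For the lower bound take $\la=\la_-$ and $\cW=\set{X:|X|\ge m}$. Lemma \ref{BDsmall} gives $\cL F\le0$ on interior sets. Lemmas \ref{BDlarge} and \ref{graph}(\ref{deg}) give $1-\f\le n^{-\Omega(1)}\le\e$ on $\cW$. By Lemma \ref{stop}(a),
\[
\f(\set{v_0})\ge(1-\e)(1-q_{v_0}).
\]

For the upper bound take $\la=\la_+$ and $\cW=\set{X:|X|\ge m\text{ or }X\cap S_*\ne\es}$. Lemma \ref{BDsmall} gives $\cL F\ge0$ on interior sets. On $\cW$ we have $F\le\e$: either one factor is $\e$, or by \eqref{T1} there are at least $m$ factors that are at most $1-\Omega(1/K)$. By Lemma \ref{stop}(b),
\[
\f(\set{v_0})\le(1-q_{v_0})/(1-\e).
\]

For both values of $\la$ we have $1-q_{v_0}\teps(s-1)/(s-1+T(v_0))$. If $v_0\notin S_*$ this is because $\la\teps s-1$. If $v_0\in S_*$ then $T(v_0)\le2D^{-1/4}$ by Lemma \ref{graph}(\ref{sep}), and both sides are $1-O(\e)$. This proves \eqref{BD}.

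Parts (a)--(d) follow on substituting \eqref{T1}. If $v_0\in S_1$, then $v_0$ has no neighbor in $S_*$, so $T(v_0)=d(v_0)/D+O(\e)$. This gives (c), and also (a), which is trivial for $v_0\notin S_1$. In (b) we have $T(v_0)=1+O(\e)$, and at most $(\Delta+1)|S_1|=O(n/D)$ vertices fail the hypothesis. In (d) we have $T(v_0)=1+1/d(y_0)+O(\e)$; this remains true when $y_0\notin S_*$, since then $1/d(y_0)\le\e$.

\paragraph{The case $s\le1$} Let $h(X)=\sum_{v\in X}1/d(v)$. Then
\[
\cL h(X)=\sum_{(u,v)\in\partial X}\frac{s-1}{d(u)d(v)}\le0.
\]
Lemma \ref{stop}(b) with $F=1-h/h([n])$ gives $\f(\set{v_0})\le h(\set{v_0})/h([n])\le\Delta/(\delta n)\le5(\log n)^2/n$.\qed

\section{Death-Birth}
Let $x_v=d_X(v)/d(v)$. If $v$ is chosen to be replaced, then its new type is mutant with probability $g(x_v)$, where $g(x)=sx/(1+(s-1)x)$. Thus
\begin{equation}\label{rates}
r_v=\frac{sx_v}{1+(s-1)x_v}\quad(v\notin X),\qquad r_v=\frac{1-x_v}{1+(s-1)x_v}\quad(v\in X).
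\end{equation}
Since $\sum_vd(v)x_v=d(X)$, the drift of the degree sum is, for any $s>0$,
\begin{equation}\label{vol}
\cL d(X)=\sum_vd(v)(g(x_v)-x_v)=\sum_vd(v)\,\frac{(s-1)x_v(1-x_v)}{1+(s-1)x_v}.
\end{equation}

\subsection{Large $X$}
The drift \eqref{vol} can be small even when many vertices are likely to change type. It vanishes when $X$ is one side of a bipartite graph, an obstacle noted in \cite{DKPT}. In that situation $|\partial X|$ tends to fall, so we subtract a multiple of it from $d(X)$.

\begin{lemma}\label{DBlarge}
On any connected graph, $\displaystyle 1-\f(X)\le\exp\brac{-\frac{s-1}{16s^2}\cdot\frac{d(X)}\Delta}$.
\end{lemma}
\begin{proof}
Let $\gamma=(s-1)/(2s^2)\le1/8$ and $\Psi(X)=d(X)-\gamma|\partial X|\ge d(X)/2$. Let $z_v\in\set{x_v,1-x_v}$ be the fraction of the neighbors of $v$ whose type differs from that of $v$. By \eqref{rates}, $r_v\le sz_v$. Hence \eqref{vol} gives
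\[
\cL d(X)\ge\frac{s-1}s\sum_vd(v)z_v(1-z_v)\ge2\gamma\sum_vr_vd(v)(1-z_v).
\]
Changing the type of $v$ changes $|\partial X|$ by $d(v)(1-2z_v)$. Therefore
\[
\cL\Psi(X)\ge\gamma\sum_vr_vd(v)\big(2(1-z_v)-(1-2z_v)\big)=\gamma\sum_vr_vd(v).
\]
Put $F=e^{-\theta\Psi}$ with $\theta=\gamma/(4\Delta)$. We have $|\Psi(X^v)-\Psi(X)|\le2d(v)$, and $e^{-t}\le1-t+t^2$ for $|t|\le1$. So
\[
\frac{\cL F(X)}{F(X)}\le-\theta\,\cL\Psi(X)+4\theta^2\sum_vr_vd(v)^2\le\theta(4\theta\Delta-\gamma)\sum_vr_vd(v)=0.
\]
Lemma \ref{stop}(a) gives $1-\f(X)\le F(X)\le e^{-\theta d(X)/2}$.
\end{proof}

\subsection{Small $X$}
Now a lone mutant at $v$ dies at rate 1, and we think of it as founding successful lines at rate $\la d(v)/D$. Accordingly we take
\[
F(X)=\prod_{v\in X}q_v,\qquad q_v=\frac1{1+\la d(v)/D}.
\]

\begin{lemma}\label{DBsmall}
If $d(X)\le KD$, then $\cL F(X)/F(X)=(\kappa+O(\e))\,d(X)/D$.
\end{lemma}
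\begin{proof}
We have $q_u^{-1}-1=\la d(u)/D$ and $1-q_v=\la d(v)q_v/D$. So by \eqref{rates},
\begin{equation}\label{DBdrift}
\frac{\cL F(X)}{F(X)}=\frac\la D\sum_{(u,v)\in\partial X}\brac{\frac1{1+(s-1)x_u}-\frac{sq_v}{1+(s-1)x_v}}.
\end{equation}
As $|X\sm S_1|\le2K$, Lemma \ref{graph}(\ref{ball}) shows that $d_X(v)\le3K$ for every vertex $v$. In particular $x_v\le\e$ for $v\notin S_1$. Every edge has an end outside $S_*$, by Lemma \ref{graph}(\ref{sep}), and so
\[
e(X)\le3K|X\sm S_*|\le3KD^{-3/4}d(X)\le\e^2d(X).
\]
Thus \eqref{DBdrift} has $d(X)-2e(X)\teps d(X)$ terms, each of them $O(1)$. A term equals $1-s/(1+\la)+O(\e)$ unless $x_u>\e$ or $v\in S_1$. It remains to show that there are only $O(\e d(X))$ such exceptions.

If $x_u>\e$, then $d(u)<d_X(u)/\e$. So there are at most $2e(X)/\e\le2\e d(X)$ exceptions of the first kind. If $v\in S_1$, then $u\notin S_*$, and $u$ has at most $K\le\e d(u)$ neighbors in $S_1$. So there are at most $\e d(X)$ of the second kind.
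\end{proof}

\subsection{Fixation probability -- Proof of Theorem \ref{th2}}
Let $\cW=\set{X:d(X)\ge KD}$, which contains $[n]$ by Lemma \ref{graph}(\ref{few}). On $\cW$ we have $F\le1/(1+\la K)\le\e$, and $1-\f\le e^{-\Omega(K)}\le\e$ by Lemma \ref{DBlarge} and $\Delta\le 5D$. On interior sets, Lemma \ref{DBsmall} gives $\cL F\le0$ for $\la=\la_-$ and $\cL F\ge0$ for $\la=\la_+$. The two parts of Lemma \ref{stop} now yield
\[
(1-\e)\,\frac{\la_-d(v_0)}{D+\la_-d(v_0)}\le\f(\set{v_0})\le\frac1{1-\e}\cdot\frac{\la_+d(v_0)}{D+\la_+d(v_0)},
\]
and \eqref{DB} follows.

\paragraph{The case $s\le1$} Here \eqref{vol} is at most 0. Lemma \ref{stop}(b) with $F(X)=1-d(X)/d([n])$ gives $\f(\set{v_0})\le d(v_0)/d([n])\le\Delta/(\delta n)\le5(\log n)^2/n$.\qed

\appendix
\section{Proof of Lemma \ref{graph}}\label{app}
Let $\beta=e^{-\e^2D/4}$ and fix a set $U$ of at most $3K$ vertices. The variables $d_{\bar U}(v)$, $v\in U$, are binomial with mean within $3K$ of $D$. They are independent of each other and of the edges inside $U$. If $v\in U\cap S_1$, then
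\begin{equation}\label{dev}
|d_{\bar U}(v)-D|>\e D-3K.
\end{equation}
As $K=o(\e D)$, the bound \eqref{chern} shows that \eqref{dev} has probability at most $2e^{-(1-o(1))\e^2D/3}\le\beta$. In particular $\E|S_1|\le n\beta$.

\medskip\noindent
(\ref{deg}) The graph $G_{n,p}$ is connected w.h.p.\ when $np-\log n\to\infty$, see \cite{ER,FK}. By \eqref{chern}, $\Pr(\Delta>5D)\le n(e/5)^{5D}=o(1)$. If $D\le\log^2n$, these two facts give $\Delta/\delta\le5\log^2n$. If $D>\log^2n$, then $n\beta=o(1)$, so w.h.p.\ $S_1=\es$ and $\Delta/\delta\le2$.

\medskip\noindent
(\ref{few}) By Markov's inequality, the probability of failure is at most $D^2\beta=o(1)$.

\medskip\noindent
(\ref{ball}) If this fails, then some tree on at most $2K+1$ vertices contains $K$ members of $S_1$. Take $U$ to be its vertex set. Since $\beta^K\le e^{-2D}$, the probability of failure is at most
\[
\sum_{k=K}^{3K}\binom nk k^{k-2}p^{k-1}2^k\beta^K\le3Kn(2eD)^{3K}e^{-2D}=ne^{-(2-o(1))D}=o(1).
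\]

\medskip\noindent
(\ref{sep}) Take $U=\set{u,v}$. Markov's inequality, applied to $D^{-d_{\bar U}(u)}$, gives
\[
\Pr\big(d_{\bar U}(u)\le D^{3/4}\big)\le D^{D^{3/4}}(1-p+p/D)^{n-2}\le D^{D^{3/4}}e^{3-D}.
\]
Since $ne^{-D}\le1$, the expected number of adjacent pairs with $u\in S_*$ and $v\in S_1$ is at most
\[
n^2p\,\beta\,D^{D^{3/4}}e^{3-D}\le\exp\big(3+(D^{3/4}+1)\log D-\e^2D/4\big)=o(1).
\]

\medskip\noindent
(\ref{sparse}) If $D^{1/4}\ge m$, this follows from $e(A)\le|A|^2$. Otherwise $D<m^4$, and the expected number of nonempty sets $A$ with $|A|\le m$ and $e(A)\ge2|A|$ is at most
\[
\sum_{1\le k\le m}n^k(k^2p)^{2k}\le\sum_{k\ge1}\brac{\frac{m^{12}}n}^k=o(1).
\]
So w.h.p.\ $e(A)\le2|A|\le D^{1/4}|A|$ whenever $|A|\le m$.\qed

\end{document}
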